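# A direct proof of the Conduché criterion for algebraic patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blom, Loubaton and Ruit proved that a map of weak Segal fibrations over an algebraic pattern is exponentiable if it satisfies a Conduché condition for active maps with elementary target. We give a short proof that writes down the right adjoint and verifies it by a relative Kan extension argument. We also prove the converse under hypotheses weaker than their robustness condition.

## 1. Introduction

Throughout, "category" means ∞-category.

### Definitions and the theorem

An *algebraic pattern* [CH] is a category $O$ with a factorization system of *inert* maps ($\rightarrowtail$) followed by *active* maps ($\rightsquigarrow$), and a full subcategory $O^{\rm el}\subset O^{\rm int}$ of *elementary* objects. Morphisms of patterns preserve all three classes. Let $I_x\subset O_{x/}$ be the full subcategory of inert maps from $x$ to elementary objects.

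An *inert fibration* is a functor $X\to O$ with cocartesian lifts of inert maps. These lifts are the inert maps of a pattern structure on $X$, whose active maps and elementary objects are those lying over such in $O$. If $a$ lies over $x$, then $I_a\simeq I_x$.

An inert fibration is an *algebrad*, or *weak Segal fibration*, if the following hold.

- **(A1)** For every $x$, the functor $X_x\to\lim_{(x\rightarrowtail e)\in I_x}X_e$ is an equivalence.
- **(A2)** For $\varphi\colon w\to x$, $a\in X_w$ and $b\in X_x$, the map $\mathrm{Map}^{\varphi}(a,b)\to\lim_{u\in I_x}\mathrm{Map}^{u\varphi}(a,u_!b)$ is an equivalence.

Algebrads and inert-preserving functors over $O$ form a category $\mathrm{Algd}(O)$.

For a morphism of patterns $f\colon P\to O$, consider the following condition.

> **(CC)** For every active $\varphi\colon p\rightsquigarrow e$ in $P$ with $e$ elementary, all fibres of
> $$(P^{\rm act}_{/e})_{\varphi/}\longrightarrow (O^{\rm act}_{/fe})_{f\varphi/}$$
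> are weakly contractible.

For a map of algebrads, the fibre over a factorization $f\varphi=g\circ h$ is the category $\mathrm{Fact}(\varphi\mid g\circ h)$ of [BLR].

**Theorem 1** ([BLR, Theorem A], in the relative form of their §5.1). *Let $O$ be any algebraic pattern. If a map $P\to Q$ of $O$-algebrads satisfies (CC), then it is exponentiable: base change $\mathrm{Algd}(O)_{/Q}\to\mathrm{Algd}(O)_{/P}$ has a right adjoint.*

### Earlier work

For $O=*$ this is the Giraud–Conduché criterion, proved for ∞-categories in [HA, §B.3] and [AF]. Day convolution for ∞-operads is due to Glasman [G], Lurie [HA, §2.2.6] and Hinich [H]; see also Winges [W]. Hinich proved Theorem 1 for operads, and Nardin–Shah [NS] proved it for equivariant operads. Strict analogues are due to Pisani [P] and Thompson–Carlson [TC].

To my knowledge, [BLR] contains the only proof for general patterns. It passes to double categories, builds categories of forests and trees, and identifies algebrads with complete Segal presheaves on trees. It then computes a Segal replacement by simplicial resolutions. The same paper proves the converse for *robust* patterns by an induction on graftings [BLR, Theorem B].

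### What is new

Our proof needs none of those constructions and uses no result of [BLR]. It does not assume the case $O=*$. It gives the following more general statement.

**Theorem 2.** *Let $f\colon P\to O$ be a morphism of patterns satisfying (CC), such that $p$ is elementary whenever $fp$ is. For every $P$-algebrad $Z$ there is an $O$-algebrad $N$ with an equivalence*
$$\mathrm{Map}^+_O(X,N)\simeq \mathrm{Map}^+_P(X\times_OP,Z),$$
*natural in inert fibrations $X\to O$. Here $\mathrm{Map}^+$ denotes the space of inert-preserving functors over the indicated base.*

We use the comma construction that underlies Lurie's norm [HA, §2.2.6]. As [BLR] point out, (CC) does not give a right adjoint on all inert fibrations. We need its values only on algebrads $Z$. When mapping into such a $Z$, one may delete the non-elementary objects over the last vertex of a simplex (Lemma 7). Condition (CC) is exactly what is needed to glue what remains.

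The extra generality of Theorem 2 also yields a short proof of the converse. For $\varphi\colon x\to y$ and $u\in I_y$, write $x\rightarrowtail x_u\rightsquigarrow e$ for the factorization of $u\varphi$.

**Theorem 3.** *Suppose that $O$ satisfies the following.*

- **(H1)** *A map $\varphi\colon x\to y$ is inert if $u\varphi$ is inert for all $u\in I_y$.*
- **(H2)** *For active $\varphi\colon x\rightsquigarrow y$, the map $\coprod_{u\in I_y}\pi_0I_{x_u}\to\pi_0I_x$ is surjective.*

*Then every exponentiable map of $O$-algebrads satisfies (CC).*

Condition (H1) is one of the axioms of robustness. Condition (H2) follows on applying $\pi_0$ to the initial functor required by another of them, soundness. So Theorem 3 contains [BLR, Theorem B] and drops the remaining axioms, including saturation and finiteness.

Theorems 1 and 2 are proved in §§2–3. Section 4 is needed only for Theorem 3.

### Standard facts used

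1. If $u$ and $vu$ are inert, so is $v$. The active maps form a reflective full subcategory of each slice $O_{/x}$, with inert units [HTT, §5.2.8].
2. A limit of categories is the category of cocartesian sections of the associated fibration [HTT, 3.3.3.2].
3. A functor $C\to D$ is cofinal if and only if every $C\times_DD_{d/}$ is weakly contractible [HTT, 4.1.3.1].
4. Relative limits may be computed after restriction along an initial functor. For a full subcategory $A'\subset A$, restriction identifies relative right Kan extensions from $A'$ with those functors on $A'$ for which the pointwise relative limits exist [HTT, 4.3.1.7–8 and 4.3.2.15, dualized].
5. The nerve identifies categories with complete Segal spaces [R, JT].

## 2. Three preliminary lemmas

A *marked category* is a category with a class of morphisms that contains the equivalences and is invariant under equivalence. Patterns are marked by their inert maps. We use $\mathrm{Map}^+$ for spaces of marking-preserving functors over a base.

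A *test* over $O$ is an inclusion $K'\subset K$ of marked categories over $O$ of one of two types.

- **Type I.** $K=[n]$ with $n\in\{1,2\}$, the only marked non-identity is $0\to1$, and $K'=K\setminus\{1\}$.
- **Type II.** $K=M\star\{x\}\star I_x$ and $K'=M\star I_x$, where $M$ is empty or a point. The cone $\{x\}\star I_x$ maps tautologically to $O$. Its morphisms are marked, and no other non-identities are.

Call $X$ *local* for a test if $\mathrm{Map}^+_O(K,X)\to\mathrm{Map}^+_O(K',X)$ is an equivalence. The next lemma restates the definition of an algebrad in the manner of [HA, Appendix B].

**Lemma 4.** *A marked category $X$ over $O$ is local for all tests if and only if it is an algebrad marked by its inert maps.*

*Proof.* Type I with $n=1$ says that inert maps have unique marked lifts with given source. Given this, type I with $n=2$ says that these lifts are cocartesian. So type I says that $X$ is an inert fibration marked by its inert maps.

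A marked cone $\{x\}\star I_x\to X$ is then determined by its vertex. Thus type II with $M=\emptyset$ is (A1) on maximal subgroupoids. Given this, type II with $M$ a point is (A2), as one sees by taking fibres over the images of $M$ and $x$. Finally, (A2) with $\varphi=\mathrm{id}$ says that the functor in (A1) is fully faithful. ∎

In particular, $\mathrm{Algd}(O)$ is an accessible localization of the presentable category of marked categories over $O$.

If $Q$ is an $O$-algebrad, the tests over $Q$ are exactly the marked lifts of tests over $O$. For $X$ over $Q$, take fibres of the restriction map over $\mathrm{Map}^+_O(K,Q)\simeq\mathrm{Map}^+_O(K',Q)$. This shows that $X$ is local over $O$ if and only if it is local over $Q$. Hence
$$\mathrm{Algd}(O)_{/Q}\simeq\mathrm{Algd}(Q).\tag{1}$$
A map of algebrads preserves and reflects elementary objects. So **Theorem 1 follows from Theorem 2** applied to $P\to Q$.

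We also record a consequence of (A1).

> **(∗)** In an algebrad, a map $a\to b$ lying over an inert map is inert if its composite with every member of $I_b$ is inert.

Indeed, factor it as an inert map followed by a map $\theta$ in a fibre. The hypothesis makes every $u_!\theta$ invertible, so $\theta$ is invertible by (A1).

**Lemma 5 (retraction).** *Let $Z$ be a $P$-algebrad and $A$ a marked category over $P$. Let $A'\subset A$ be a reflective or coreflective full subcategory, with retraction $r$. Suppose that $r$ preserves marked maps, and that the units (or counits) are marked and lie over equivalences of $P$. Then restriction $\mathrm{Map}^+_P(A,Z)\to\mathrm{Map}^+_P(A',Z)$ is an equivalence.*

*Proof.* An inert map of $Z$ over an equivalence is invertible. So every marked functor $A\to Z$ inverts the units or counits, and precomposition with $r$ is inverse to restriction. ∎

The last lemma is the usual gluing statement behind Conduché conditions; compare [AF] and [HRS]. We include a proof.

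**Lemma 6 (gluing).** *Let $A\to B$ be a functor over $[1]$ that is an equivalence on the fibres over $1$, both denoted $C$. Then $B\simeq B_0\sqcup_{A_0}A$ if and only if $(A_0)_{/c}\to(B_0)_{/c}$ is cofinal for every $c\in C$. In that case, for $a\in B_0$,*
$$\mathrm{Map}_B(a,c)\simeq\operatorname*{colim}_{(b\to c)\in(A_0)_{/c}}\mathrm{Map}_{B_0}(a,b).\tag{2}$$

*Proof.* Every category embeds fully faithfully in a cocomplete one, and $B_0\sqcup A\to B$ is essentially surjective. So the pushout property can be tested on cocomplete targets $D$. It says that for each $G\colon B_0\to D$, the category of extensions of $G$ to $B$ restricts by an equivalence to the category of extensions of $G|A_0$ to $A$.

Let $\bar G$ be the left Kan extension of $G$ to $B$. Let $i\colon C\to B$ be the inclusion, and put $G_B=i^*\bar G$. Extensions of $G$ are the same as maps out of $\bar G$ that are invertible on $B_0$. Restriction from these to $\mathrm{Fun}(C,D)_{G_B/}$ is conservative. Since $i_!$ is extension by the initial object, this restriction has the left adjoint
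$$H\mapsto \bar G\sqcup_{i_!G_B}i_!H,$$
with invertible unit. So it is an equivalence.

The same description applies to $A$. The pushout property therefore says that the map $G_A\to G_B$ is always invertible. At $c$ this map is
$$\operatorname*{colim}_{(A_0)_{/c}}G\to\operatorname*{colim}_{(B_0)_{/c}}G.$$
Its invertibility for all $G$ is cofinality. Taking $G=\mathrm{Map}_{B_0}(a,-)$ gives (2). ∎

## 3. Proof of Theorem 2

Fix $f\colon P\to O$ and $Z$ as in the theorem. Let $K$ be a marked category over $O$, with structure map $k\mapsto\bar k$. Let $E(K)$ be the full subcategory of the comma category $K\downarrow_OP$ on the triples
$$(k,u,p),\qquad k\in K,\quad p\in P,\quad u\colon\bar k\rightarrowtail fp\ \text{ inert}.$$
Thus $E(K)=K\times_OE(O)$, and
$$\mathrm{Map}\big((k,u,p),(k',u',p')\big)=\mathrm{Map}_K(k,k')\times_{\mathrm{Map}_O(\bar k,fp')}\mathrm{Map}_P(p,p').\tag{3}$$
Mark a map of $E(K)$ if its components in $K$ and $P$ are both marked, and put
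$$\Phi(K)=\mathrm{Map}^+_P(E(K),Z).$$
We will show that $\Phi$ is represented by the required algebrad $N$.

**Lemma 7 (pruning).** *Let $L\subset K$ be a cosieve, that is, a full subcategory closed under outgoing maps. Suppose all maps of $L$ are marked. Let $E^\circ(K)\subset E(K)$ be the full subcategory obtained by deleting the $(k,u,p)$ with $k\in L$ and $p$ not elementary. Then restriction*
$$\Phi(K)\to\mathrm{Map}^+_P(E^\circ(K),Z)$$
*is an equivalence.*

*Proof.* For $a=(k,u,p)$ and $v\colon p\rightarrowtail e$ in $I_p$, put $a_v=(k,f(v)u,e)\in E^\circ(K)$. The marked maps $a\to a_v$ define a functor $I_p\to E^\circ(K)_{a/}$. We claim that it has a right adjoint, and so is initial, when $k\in L$.

Take a map $a\to a'=(k',u',p')$ with $a'\in E^\circ(K)$, and let $\pi\colon p\to p'$ be its component in $P$. Since $k\to k'$ lies in $L$, the object $p'$ is elementary, and $f\pi$ is inert by cancellation. Factor $\pi$ as
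$$p\overset{v}{\rightarrowtail}e\rightsquigarrow p'.$$
The map $fe\to fp'$ is both inert and active, so it is invertible. Hence $e$ is elementary. By (3) and orthogonality, for $w\in I_p$ we have
$$\mathrm{Map}_{a/}(a_w,a')\simeq\mathrm{Map}_{P_{p/}}(w,\pi)\simeq\mathrm{Map}_{I_p}(w,v).$$
This proves the claim.

By (A1), every marked diagram $I_p\to Z$ over $P$ extends to a marked cone with vertex over $p$. By (A2), that cone is a limit relative to $P$. It follows that every marked functor on $E(K)$ is a relative right Kan extension from $E^\circ(K)$. It also follows that every marked functor on $E^\circ(K)$ has such an extension $F$, and that $F$ sends every $a\to a_v$ to an inert map.

It remains to show that $F$ is marked. Let $a\to a'$ be marked, with component $\pi\colon p\rightarrowtail p'$. For $v\in I_{p'}$, the composite $a\to a'\to a'_v$ equals $a\to a_{v\pi}\to a'_v$. The last map is marked and lies in $E^\circ(K)$. So $F$ sends the composite to an inert map. By (∗), $F(a)\to F(a')$ is inert. ∎

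### Step 1. The Segal condition

Give each simplex $\sigma\colon[n]\to O$ the minimal marking. The presheaf $\sigma\mapsto\Phi(\sigma)$ on $\Delta_{/O}$ is a simplicial space $N$ over the nerve of $O$. To prove that $N$ is a Segal space, it suffices to show, for all such $\sigma$ with $n\ge2$, that
$$\Phi([n])\simeq\Phi([n-1])\times_{\Phi(\{n-1\})}\Phi(\{n-1,n\}).$$

Prune with $L=\{n\}$. Every marked map of $E^\circ([n])$ lies over a single vertex. So it is enough to prove that
$$E^\circ([n])\simeq E([n-1])\sqcup_{E(\{n-1\})}E^\circ(\{n-1,n\})$$
as categories. Take a map
$$(i,u,p)\to(n,w,e),\qquad i<n,\quad e\text{ elementary}.$$
By Lemma 6, we must show that the category $\mathcal F$ of its factorizations through $E(\{n-1\})$ is weakly contractible.

Let $\mathcal C$ be the category of factorizations $p\to p'\to e$ of its component in $P$. Let $\mathcal D$ be the category of factorizations of the composite $\sigma_i\to fe$ in $O$. Then $f$ and $u$ give a functor $\mathcal C\to\mathcal D$, and $y=\sigma_{n-1}$ is an object of $\mathcal D$. By (3), $\mathcal F$ is the full subcategory of $y\downarrow_{\mathcal D}\mathcal C$ on the objects for which $y\to fp'$ is inert.

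Let $\mathcal C'\subset\mathcal C$ and $\mathcal D'\subset\mathcal D$ consist of the factorizations whose second map is active. Both are reflective, with inert units. Composing $y\to fp'$ with the image of the unit shows that $\mathcal F'=\mathcal F\times_{\mathcal C}\mathcal C'$ is reflective in $\mathcal F$.

Let $y'\in\mathcal D'$ be the reflection of $y$. A map from $y$ to an object of $\mathcal D'$ is inert exactly when the induced map from $y'$ is invertible. So $\mathcal F'$ is the fibre of $\mathcal C'\to\mathcal D'$ over $y'$.

Finally, let $\varphi$ be the active part of $p\to e$. Since $u$ is inert, $f\varphi$ is the active part of $\sigma_i\to fe$. Orthogonality identifies $\mathcal C'\to\mathcal D'$ with
$$(P^{\rm act}_{/e})_{\varphi/}\to(O^{\rm act}_{/fe})_{f\varphi/}.$$
By (CC), $\mathcal F'$ is weakly contractible, and hence so is $\mathcal F$. This is the only use of (CC).

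### Step 2. $N$ is a category and represents $\Phi$

For a simplex constant at $x$, we have $E([n])=[n]\times E(\{x\})$. So the fibre of $N$ over $x$ is the nerve of the category of marked functors $E(\{x\})\to Z$ over $P$. In particular it is complete. Since $O$ is complete, the space of invertible edges of $N$ lies over the space of objects of $O$. Its fibres are the spaces of invertible edges of the $N_x$. Thus $N$ is complete, and we regard it as a category over $O$.

Mark an edge of $N$ if it lies over an inert map and belongs to $\Phi([1]^\sharp)\subset\Phi([1])$, where $[1]^\sharp$ has its edge marked. Degenerate edges satisfy this condition.

In simplicial spaces, any category $K$ is the colimit of its simplices, and colimits commute with pullback. Hence $E(K)=\operatorname{colim}_{[n]\to K}E([n])$. So a functor $K\to N$ over $O$ is the same as a functor $E(K)\to Z$ over $P$ that is marked on each $E(\{k\})$. Every marked map of $E(K)$ comes from $E([1]^\sharp)$ for some marked edge of $K$. Therefore
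$$\mathrm{Map}^+_O(K,N)\simeq\Phi(K),\tag{4}$$
naturally in the marked category $K$.

### Step 3. The universal property

Let $X\to O$ be an inert fibration. Then $X\times_OP$ is the full subcategory of $E(X)$ on which $u$ is invertible. A cocartesian lift $k\to u_!k$ gives a marked map
$$(k,u,p)\to(u_!k,\mathrm{id},p)\tag{5}$$
over $\mathrm{id}_p$. By (3), it is a reflection into $X\times_OP$. The reflector preserves marked maps, by cancellation. Lemma 5 and (4) give
$$\mathrm{Map}^+_O(X,N)\simeq\Phi(X)\simeq\mathrm{Map}^+_P(X\times_OP,Z).$$
The second equivalence is a restriction, so it is natural in $X$.

### Step 4. $N$ is an algebrad

By Lemma 4 and (4), we must show that $\Phi(K)\to\Phi(K')$ is an equivalence for each test.

*Type I.* Let $s$ be the inert image of $0\to1$ in $O$. By (3), the subcategory $E(K')\subset E(K)$ is coreflective, with counits $(0,us,p)\to(1,u,p)$. The coreflector covers the marked retraction $K\to K'$ and leaves components in $P$ unchanged. So Lemma 5 applies.

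*Type II.* Prune $E(K)$ along $\{x\}\star I_x$, and prune $E(K')$ along $I_x$. Let $D\subset E^\circ(K')$ be the full subcategory consisting of the objects over $M$ and the $(k,u,p)$ with $k\in I_x$ and $u$ invertible.

Take $(k,u,p)\in E^\circ(K)$ with $k\notin M$. Since $fp$ is elementary, the composite $x\rightarrowtail\bar k\rightarrowtail fp$ is an object $u_!k$ of $I_x$. Maps from $\{x\}\star I_x$ to objects of $I_x$ are computed in $O_{x/}$, which is a left fibration over $O$. So $k\to u_!k$ has the cocartesian property with respect to targets in $I_x$. Neither $k$ nor $u_!k$ maps to $M$.

Thus (5) is again a reflection, now into $D$. It leaves components in $P$ unchanged and all maps of $I_x$ are marked, so the reflector preserves marked maps. By Lemmas 7 and 5, both $\Phi(K)$ and $\Phi(K')$ restrict by equivalences to $\mathrm{Map}^+_P(D,Z)$.

This proves Theorem 2, and with it Theorem 1. ∎

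## 4. Proof of Theorem 3

Conditions (H1) and (H2) pass from $O$ to any algebrad $Q$. This follows from (∗) and the fact that $Q\to O$ preserves factorizations and the categories $I_q$. By (1), we may therefore assume that the exponentiable map is $f\colon P\to O$.

Then $P\times_O-$ preserves pushouts of algebrads. We will read off (CC) from a single pushout.

### Step 1. Two auxiliary algebrads

A *colouring* of $x$ is a function $c\colon\pi_0I_x\to\{0,1\}$. Colourings restrict along inert maps. An elementary $e$ has just the two constant colourings, because $I_e$ has an initial object.

Call $\varphi\colon x\to y$ *$R$-admissible* from $(x,c)$ to $(y,d)$ if, for every $u\in I_y$, at least one of the following holds:

- **(α)** $u\varphi$ is inert and $c(u\varphi)=d(u)$;
- **(β)** $c$ restricts to $0$ on $x_u$.

Define *$S$-admissible* in the same way, but require also $d(u)=1$ in (β).

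Both classes contain the identities and are closed under composition. To see the latter, let $\varphi\colon(x,c)\to(y,d)$ and $\psi\colon(y,d)\to(z,d')$ be admissible, and let $u\in I_z$.

- If (α) holds for $(\psi,u)$, then the condition for $(\psi\varphi,u)$ is the condition for $(\varphi,u\psi)$.
- If (β) holds for $(\psi,u)$, then $d$ vanishes on $y_u$. Consider the active map $x_u\rightsquigarrow y_u$. For $v\in I_{y_u}$, either alternative for $\varphi$ shows that $c$ vanishes on $(x_u)_v$. By (H2), $c$ vanishes on $x_u$.

We obtain categories $S\subset R$ over $O$. Their objects are the pairs $(x,c)$, and their mapping spaces are the admissible components of those of $O$. Formally, one defines ordinary categories over the homotopy category of $O$ and pulls them back to $O$.

Both are algebrads. Restriction of colourings gives cocartesian lifts of inert maps. The fibre over $x$ is the poset $[1]^{\pi_0I_x}=\lim_{I_x}[1]$, which gives (A1). A map $\varphi$ is admissible exactly when all the $u\varphi$ are, which gives (A2).

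The zero colouring defines a fully faithful map of algebrads $O\to R$. By (H1), $O\times_RS=O^{\rm int}$. For an algebrad $X$, put
$$X'=X\times_OO^{\rm int},\qquad W_X=X\sqcup_{X'}(X\times_OS),$$
where the pushout is taken in $\mathrm{Algd}(O)_{/R}\simeq\mathrm{Algd}(R)$. Exponentiability gives
$$W_P\simeq P\times_OW_O.\tag{6}$$

### Step 2. Restriction to a smaller pattern

Let $T\subset O\times[1]$ be the subcategory consisting of $O\times\{0\}$, of $O^{\rm el}\times\{1\}$, and of all maps from the former to the latter. It is a pattern. A map is inert if it is inert in $O$ and an identity in $[1]$. Active maps and elementary objects are detected in $O$.

The constant colourings define a morphism of patterns $j\colon T\to R$, which reflects elementary objects. It induces equivalences $I_t\simeq I_{jt}$, so pullback $j^*$ preserves algebrads by Lemma 4.

Take $u=\mathrm{id}$ in the definition of admissibility. This shows that an active map $(x,c)\rightsquigarrow(e,i)$ of $R$, with $e$ elementary, either has $c=0$ or is invertible. In particular, there is no active map $(e,1)\rightsquigarrow(e,0)$. Hence
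$$R^{\rm act}_{/(e,0)}\simeq O^{\rm act}_{/e},\qquad R^{\rm act}_{/(e,1)}\simeq(O^{\rm act}_{/e})^{\triangleright}.$$
The same descriptions hold in $T$, so $j$ satisfies (CC). By Theorem 2, $j^*\colon\mathrm{Algd}(R)\to\mathrm{Algd}(T)$ preserves pushouts.

### Step 3. Computing the pushout

Put $A_X=j^*(X\times_OS)$. As a category over $[1]$, it has fibres $X'$ and $X\times_OO^{\rm el}$. Maps from the first fibre to the second are all maps in $X$.

Let $B_X=X\sqcup_{X'}A_X$ be the pushout *in categories*. Passing to a fibre over $[1]$ preserves colimits, since it has a right adjoint given by adding a cone point. So the fibres of $B_X$ are $X$ and $X\times_OO^{\rm el}$, and Lemma 6 applies.

Take $a$ in the first fibre and $e$ in the second. By (2), the fibre of
$$\mathrm{Map}_{B_X}(a,e)\to\mathrm{Map}_X(a,e)\tag{7}$$
over $\varphi$ is the classifying space of a category of factorizations $a\to b\to e$ of $\varphi$. Its morphisms are those for which $b\to b'$ lies over an inert map of $O$.

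The factorizations with $b\to e$ active form a reflective subcategory $\mathcal G_X(\varphi)$, by factorization and cancellation. By orthogonality, $\mathcal G_X(\varphi)$ is the wide subcategory of $(X^{\rm act}_{/e})_{\varphi^{\rm act}/}$ on the maps lying over equivalences of $O$. Here $\varphi^{\rm act}$ is the active part of $\varphi$.

Consequently, precomposition with an inert map of $X$ induces equivalences on the fibres of (7). So the inert maps of $X$ remain cocartesian in $B_X\to T$. The inert maps of the second fibre also remain cocartesian, because that fibre is a cosieve.

Conditions (A1) and (A2) hold over $O\times\{0\}$ because they hold for $X$. They are automatic over $O^{\rm el}\times\{1\}$, where every object is elementary. Thus $B_X$ is a $T$-algebrad. Each of its inert maps comes from $X$ or $A_X$, so it is also the pushout in $\mathrm{Algd}(T)$. Hence $B_X\simeq j^*W_X$.

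### Step 4. Conclusion

Applying $j^*$ to (6) gives $B_P\simeq P\times_OB_O$. Let $\varphi\colon p\rightsquigarrow e$ be active in $P$, with $e$ elementary. Comparing the fibres of (7), we find that
$$\mathcal G_P(\varphi)\to\mathcal G_O(f\varphi)$$
is a weak homotopy equivalence.

Its target is the groupoid of factorizations of $f\varphi$ into active maps, and its fibres are the categories in (CC). Over a groupoid, taking classifying spaces commutes with taking fibres. So these categories are weakly contractible. ∎

### Remarks on the hypotheses

**Examples.** Conditions (H1) and (H2) hold for finite pointed sets and for $\Delta^{\rm op}$, each with either usual choice of elementary objects. They also hold for spans of finite $G$-sets, for $G$ a finite group.

In these cases, inertness can be checked one element, edge or orbit at a time, which is (H1). Under an active map, every element, edge or orbit of the source lies over one of the target. This gives (H2), which is in any case automatic when all $I_x$ are connected.

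So (CC) characterizes the exponentiable maps of operads, generalized operads, non-symmetric operads, virtual double categories and $G$-operads.

**Some hypothesis is needed.** Let $O=[2]$, with all maps active and only $2$ elementary. Then (H1) fails. An algebrad is a category $C$ with a map $F_1\to F_0$ of functors from $C$ to spaces.

The algebrad $(*,\ \emptyset\to *)$ violates (CC). Taking the product with it replaces $F_1$ by $\emptyset$. This operation has a right adjoint, which replaces $F_1\to F_0$ by the identity of $F_0$.
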